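\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}

\begin{document}

\title{A Short Proof, and a Correction, of the Properties of Adaptive Linear Programming Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taghavi, Shokrollahi, and Siegel showed that linear programming (LP) decoding of a binary linear code can be carried out by a sequence of linear programs, each using at most one inequality per parity check. Their main theorem lists the properties of this sequence for adaptive LP (ALP) decoding and for two modified versions, MALP-A and MALP-B. We derive the theorem from one elementary lemma, with the exception of a single clause, which we show to be false. That clause bounds the number of iterations of the modified decoders by the code length $n$. We give instances of length $n=9d+2$ on which both need $2^{d+1}-1$ iterations. The bound is correct for ALP decoding, and our proof includes it. The same lemma also gives a short proof of the authors' theorem on triangular preconditioners.
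\end{abstract}

\section{Introduction}
Linear programming (LP) decoding, introduced by Feldman \emph{et al.} \cite{FWK}, replaces each parity check of a binary code by a family of linear inequalities. A check of degree $\delta$ contributes $2^{\delta-1}$ of them, so one would like to use only those that matter for the received vector. Adaptive LP (ALP) decoding, due to Taghavi and Siegel \cite{TS}, adds an inequality only when the current solution violates it, and stops within $n$ iterations for a code of length $n$. Related methods are surveyed in \cite{HRT}.

Taghavi, Shokrollahi, and Siegel \cite{TSS} proposed two modified decoders, MALP-A and MALP-B, which also delete inequalities. Their main result \cite[Theorem 2]{TSS} concerns all three decoders. It states that the intermediate solutions lie in the unit cube, increase in cost, solve the decoding problems of certain subgraphs, and reach the LP decoding solution within $n$ iterations. Its companion \cite[Theorem 3]{TSS} is the \emph{single-constraint property}: the modified decoders never hold two inequalities from one check.\footnote{All statements and numbers quoted from \cite{TSS} refer to the arXiv version of February 2009. We make no claim about the wording of the later journal version.} The proofs draw on the description of the convex hull of a parity check, on two theorems of \cite{TS}, on a change of variables, and on a separate treatment of the variables outside the active checks.

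In this paper, we obtain both theorems from one lemma with three parts, each proved in a few lines. No result about parity polytopes and no LP duality is used. The ingredients are not new. The first part is the clipping argument of \cite{TSS}, done without the change of variables. The second is \cite[Theorem 1]{TS}, whose original proof also adds two inequalities. The third is the standard fact that only active constraints matter at an optimum. The saving comes from using the third part for every remaining claim.

One clause of \cite[Theorem 2]{TSS} cannot be proved, because it is false: MALP-A and MALP-B may need more than $n$ iterations. For this clause, \cite{TSS} refers to the argument for ALP decoding. That argument needs an inequality, once added, never to be violated again. Zhang and Siegel \cite{ZS} observed in simulations that MALP-B often deletes and restores the same inequality several times. We show that this can go on for exponentially many iterations. Our example borrows a recursive idea from the lower bound of Schurr and Szab\'o for abstract cubes \cite{SS}, in the form given in \cite[Construction 1]{GHDJ}: two extra coordinates oscillate during one copy of a shorter run and stay fixed during a second copy. What we add is a realization of this idea by parity checks. We know of no earlier counterexample to the clause.

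Section II recalls the decoders. Section III proves every other assertion of the two theorems, and does not depend on the later sections. Section IV presents the counterexample, which is verified in the Appendix. Section V applies the lemma to the preconditioners of \cite{TSS}, and Section VI concludes the paper.

\section{LP Decoding}
\subsection{Notation and the LP Relaxation}
Let $H$ be a binary $m\times n$ parity-check matrix, let $\mathcal N(j)$ be the support of its $j$th row, and let $\gamma\in\mathbb R^n$ be the vector of log-likelihood ratios (LLRs). The \emph{parity inequalities} of check $j$ are
\begin{equation}\label{parity}
D_{j,\mathcal V}(u):=\sum_{i\in\mathcal V}(1-u_i)+\sum_{i\in\mathcal N(j)\setminus\mathcal V}u_i\ \ge\ 1,
\qquad \mathcal V\subseteq\mathcal N(j),\ |\mathcal V|\text{ odd}.
\end{equation}
We call the summands $1-u_i$ and $u_i$ the \emph{terms} of the inequality. LP decoding minimizes the cost $\gamma^Tu$ over the points of $[0,1]^n$ that satisfy all parity inequalities. At a given point, a constraint is \emph{active} if it holds with equality and \emph{inactive} if it holds strictly. The hard decision $\tilde u$ has $\tilde u_i=0$ if $\gamma_i\ge0$, and $\tilde u_i=1$ otherwise.

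\subsection{Adaptive LP Decoding}
The first program, $LP^0$, minimizes $\gamma^Tu$ subject only to the \emph{initial constraints}
\begin{equation}\label{initial}
u_i\ge0\quad\text{if }\gamma_i\ge0,\qquad u_i\le1\quad\text{if }\gamma_i<0.
\end{equation}
Let $u^k$ be the solution of $LP^k$. If $u^k$ violates no parity inequality, the decoder stops, and $K=k$ is its number of iterations. Otherwise, $LP^{k+1}$ is formed from $LP^k$ by adding all parity inequalities violated at $u^k$ and deleting the following:
\begin{itemize}
\item in ALP, nothing;
\item in MALP-A, the inactive parity inequalities of each check that has a violated one;
\item in MALP-B, all inactive parity inequalities.
\end{itemize}
The listings in \cite{TSS} contain two further details. ALP also looks for violations of $0\le u_i\le1$, and the modified decoders skip any check with an active inequality in the program. By parts i) and ii) of Lemma \ref{key} below, neither detail changes the run.

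\section{Properties of ALP and MALP Decoding}
Parts a)--d) of the next theorem are \cite[Theorem 2]{TSS}, except that the bound $K\le n$ is asserted for ALP only. Part e) is \cite[Theorem 3]{TSS}. The uniqueness hypothesis is the one made there.

\begin{theorem}\label{main}
Consider a run of ALP, MALP-A, or MALP-B in which every program has a unique solution.
\begin{enumerate}
\renewcommand{\labelenumi}{\alph{enumi})}
\item Every $u^k$ lies in $[0,1]^n$.
\item The costs satisfy $\gamma^Tu^0<\gamma^Tu^1<\cdots$.
\item The run stops, and $u^K$ is the unique solution of LP decoding. For ALP, $K\le n$.
\item Let $\mathcal J^k$ be the set of checks that have an inequality in $LP^k$ active at $u^k$. Then $u^k$ is the unique solution of LP decoding with LLR vector $\gamma$ and only the checks in $\mathcal J^k$.
\item For MALP-A and MALP-B, every $LP^k$ has at most one parity inequality from each check.
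\end{enumerate}
\end{theorem}

\begin{lemma}\label{key}
Let $u$ be the unique minimizer of $\gamma^Tu$ in a program made of (\ref{initial}) and any set of parity inequalities.
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item $u\in[0,1]^n$.
\item $D_{j,\mathcal V}(u)+D_{j,\mathcal W}(u)\ge2$ for distinct odd sets $\mathcal V,\mathcal W\subseteq\mathcal N(j)$. Hence, if one inequality of a check is violated at $u$, all its other inequalities are inactive.
\item If $w\ne u$ satisfies all constraints of the program that are active at $u$, then $\gamma^Tw>\gamma^Tu$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
i) Clip every coordinate of $u$ to $[0,1]$. By (\ref{initial}), the cost does not increase. Each term of a parity inequality is also clipped to $[0,1]$, so either some term becomes $1$ or no term decreases. The clipped vector is therefore feasible, and by uniqueness it equals $u$.

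ii) The two sets differ in at least two positions. Each such position contributes $u_i+(1-u_i)=1$ to the sum, and the remaining terms are nonnegative by i).

iii) For small $\epsilon>0$, the point $u+\epsilon(w-u)$ is feasible and different from $u$, so it costs more.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Part a) is i). Part e) follows from ii) by induction, since a check that receives an inequality receives only one and loses the one it had.

For b), note that $LP^{k+1}$ excludes $u^k$ and keeps every constraint of $LP^k$ active at $u^k$. Apply iii) with $w=u^{k+1}$.

For d), the point $u^k$ is feasible for the smaller decoding problem by i) and ii). Every other feasible point costs more by iii).

For c), there are finitely many possible programs, and by b) none occurs twice, so the run stops. Then $u^K$ is feasible for LP decoding, and every other feasible point costs more by iii).

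Finally, suppose that ALP has $K>n$. The $K$ vectors $v^k=u^k-u^K$, $0\le k<K$, are linearly dependent, and each has negative cost. Splitting a dependence by the signs of its coefficients, as in Radon's lemma, gives a vector
\[
v=\sum_{k\in\mathcal S}\lambda_kv^k=\sum_{k\in\mathcal T}\lambda_kv^k,
\qquad \mathcal S\cap\mathcal T=\emptyset,\quad \lambda_k>0,\quad \gamma^Tv<0.
\]
ALP deletes nothing, so each constraint is violated by at most one $u^k$. Thus a constraint active at $u^K$ holds at all $u^k$ with $k\in\mathcal S$, or at all $u^k$ with $k\in\mathcal T$. In either case it holds at $u^K+v$. This contradicts iii).
\end{IEEEproof}

\section{The Number of Iterations of MALP Decoding}
The last paragraph of the proof above does not apply when inequalities are deleted, and no other argument can replace it.

\begin{theorem}\label{lower}
For every $d\ge1$, there are a parity-check matrix of full row rank with $n=9d+2$ columns and an LLR vector such that both MALP-A and MALP-B take exactly $K=2^{d+1}-1$ iterations. Every program in the run has a unique solution, and the output is a codeword.
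\end{theorem}

For $d=5$, this gives $K=63$ and $n=47$. We describe the instance here and follow the run in the Appendix.

\subsection{Sum Checks and Comparison Checks}
Put $c_i=|\gamma_i|$, and let $x_i=u_i$ if $\tilde u_i=0$ and $x_i=1-u_i$ otherwise. The programs then minimize $c^Tx$, and (\ref{initial}) becomes $x\ge0$. If $\sigma=H\tilde u \bmod 2$ is the syndrome, the inequalities of check $j$ become $D_{j,\mathcal V}(x)\ge1$ with $|\mathcal V|+\sigma_j$ odd. When $H$ has full row rank, every $\sigma$ and every $c>0$ come from some $\gamma$, so we may choose them freely.

A \emph{sum check} is a check with $\sigma_j=1$. Taking $\mathcal V=\emptyset$ gives the inequality $\sum_{i\in\mathcal N(j)}x_i\ge1$. A \emph{comparison check} is a check with $\sigma_j=0$. Taking $\mathcal V=\{v\}$ gives
\begin{equation}\label{compare}
x_v\le\sum_{i\in\mathcal N(j)\setminus\{v\}}x_i .
\end{equation}

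\subsection{The Instance}
We name the $9d+2$ coordinates of $x$ as $a_\ell,b_\ell$ for $1\le\ell\le d+1$, and $p_\ell,q_\ell,r_\ell,s_\ell,g_\ell,h_\ell,h'_\ell$ for $1\le\ell\le d$. The index $\ell$ is the \emph{level}. We write $a_{<\ell}=\sum_{i<\ell}a_i$, and similarly for other ranges and for $b$.

Each of the following expressions, with $1\le\ell\le d$, defines a sum check on the variables that occur in it:
\begin{align*}
S^0&=a_{\ge1}+b_{\ge1}, & S^1_\ell&=p_\ell+r_\ell+a_{>\ell}+b_{\ge1},\\
S^2_\ell&=h_\ell+h'_\ell+r_\ell+a_{\ge\ell}+b_{\ge1}, & S^3_\ell&=q_\ell+s_\ell+a_{\ge1}+b_{\ge\ell},\\
S^4_\ell&=g_\ell+h_\ell, & S^5_\ell&=g_\ell+h'_\ell .
\end{align*}
Let $\mathcal F$ be the set of $x\ge0$ at which all these expressions equal $1$. Equivalently, $x\ge0$, $S^0=1$, and
\begin{equation}\label{face}
h_\ell=h'_\ell=1-g_\ell,\qquad p_\ell=2h_\ell+a_\ell,\qquad 2h_\ell+r_\ell=a_{<\ell},\qquad q_\ell+s_\ell=b_{<\ell}.
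\end{equation}
In particular, a point of $\mathcal F$ is determined by its coordinates $a,b,r,s$. The comparison checks, again for $1\le\ell\le d$, have the supports
\[
\mathcal A_\ell=\{p_\ell,q_\ell,b_{\ell+1},\dots,b_{d+1}\},\qquad
\mathcal B_\ell=\{h_\ell,q_\ell\},\qquad
\mathcal C_\ell=\{b_\ell,\dots,b_{d+1}\}.
\]

To define the cost, let $f_0$ be the sum of all the expressions $S$. Let $f_1,f_2,\dots$ be the forms
\[
r_\ell+s_\ell,\quad b_\ell,\quad a_\ell,\qquad\text{listed for }\ell=d+1,d,\dots,1,
\]
where $r_{d+1}=s_{d+1}=0$. Set $c^Tx=\sum_\nu\epsilon^\nu f_\nu(x)$ for a small $\epsilon>0$, fixed in the Appendix. Every variable occurs in $f_0$, so $c>0$.

The idea is that level $\ell$ makes the levels below it run twice. During the first pass, $\mathcal A_\ell$ and $\mathcal B_\ell$ change their inequalities at every iteration. They then settle on a pair that, because of the factor $2$ in (\ref{face}), excludes the whole first pass. One iteration with $b_\ell=1$ now resets the lower levels, and the second pass begins.

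\begin{remark}
The example has rows of growing weight and LLRs of very different sizes. It concerns the worst case, and does not conflict with the small iteration counts reported in \cite{TSS} for random low-density codes.
\end{remark}

\section{Application to Preconditioning}
The other principal result of \cite{TSS} concerns the interior-point solution of $LP^k$. Write $LP^k$ in the variables $x$, and give each parity inequality a slack variable. Each row of the resulting matrix is supported on some $\mathcal N(j)$ and on its own slack column. A column is \emph{basic} if its variable is positive at the solution. Column $i$ has weight $\sqrt{x_i/z_i}$, where $x_i$ and $z_i$ are its current primal variable and dual slack. As in \cite{TSS}, the iterates are taken to approach a strictly complementary solution, at which exactly one of $x_i$ and $z_i$ is positive for each $i$. Near that solution, the basic columns are therefore heavier than all the others.

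A \emph{stopping set} is a nonempty set of columns that no row meets exactly once. If a set contains no stopping set, we can empty it by repeatedly removing a column that is the only remaining one in some row, and conversely. Adding the slack columns of the unused rows then gives a \emph{triangular set}, that is, a square submatrix which is triangular with nonzero diagonal up to permutations. Two of the searches in \cite{TSS} for a heavy triangular set are as follows.
\begin{itemize}
\item The \emph{incremental search} scans the columns by decreasing weight, and keeps a column if this creates no stopping set among those kept. Its output is maximal with this property, hence triangular.
\item The \emph{row-wise search} starts from all nonzero columns. If some row meets the remaining columns exactly once, it selects and removes that column. Otherwise it discards the lightest remaining column. When none remain, it completes the selected columns to a triangular set with slack columns.
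\end{itemize}

The following theorem contains \cite[Lemma 2 and Theorem 5]{TSS}, and covers ALP as well.

\begin{theorem}\label{precond}
In the setting of Theorem \ref{main}, suppose that $u^k$ is integral. Then the basic columns of $LP^k$ contain no stopping set. Whenever they are heavier than all other columns, both searches return a triangular set that contains them.
\end{theorem}
\begin{IEEEproof}
Suppose that some basic columns form a stopping set, and let $\mathcal E$ be its non-slack part. Slack columns lie in distinct rows, so $\mathcal E\ne\emptyset$. On $\mathcal E$, the vector $u^k$ differs from $\tilde u$. Changing these entries to $\frac12$ thus gives a point $w\ne u^k$ of $[0,1]^n$ with $\gamma^Tw\le\gamma^Tu^k$. An active parity inequality has a nonbasic slack, so it involves either no position of $\mathcal E$ or at least two. In the first case its value is unchanged, and in the second it has two terms equal to $\frac12$. Hence it holds at $w$, contradicting Lemma \ref{key} iii).

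The rest is as in \cite{TSS}. The incremental search meets the basic columns first and keeps them all. The row-wise search could discard a basic column only if all remaining columns were basic and formed a stopping set.
\end{IEEEproof}

Placing the value $\frac12$ on a stopping set is the device used in \cite{FWK} for the erasure channel. Applying it directly removes the reduction to erasure decoding made in \cite{TSS}.

\section{Conclusion}
The correctness of adaptive LP decoding, its single-constraint variants, and the triangular structure at integral solutions all follow from Lemma \ref{key}. The bound of $n$ iterations depends on keeping every inequality, and the modified decoders can exceed it exponentially. It would be interesting to find a deletion rule that retains the single-constraint property and guarantees a polynomial number of iterations.

\appendices
\section{Proof of Theorem \ref{lower}}

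\emph{Step 1: The matrix has full row rank.}
Suppose that a set of checks covers every variable an even number of times. The variable $s_\ell$ excludes $S^3_\ell$ from the set. The variables $g_\ell$ and $h'_\ell$ show that the set contains all or none of $S^2_\ell,S^4_\ell,S^5_\ell$, so $h_\ell$ excludes $\mathcal B_\ell$. Then $q_\ell$, $p_\ell$, $r_\ell$ exclude, in turn, $\mathcal A_\ell$, $S^1_\ell$, $S^2_\ell$, and with the last also $S^4_\ell$ and $S^5_\ell$. Finally, $a_1$ excludes $S^0$, and $b_1,\dots,b_d$ exclude $\mathcal C_1,\dots,\mathcal C_d$ in turn. The set is therefore empty.

\medskip
\emph{Step 2: The schedule.}
Define lists of words by letting $W_0$ be empty and
\[
W_\ell=(0W_{\ell-1},\ \wa,\ \wb,\ 1W_{\ell-1}),
\]
where $0W$ and $1W$ prefix a bit to every word of $W$. The \emph{schedule} is the list $(0W_d,\wa)$, which has $2^{d+1}-1$ words. For $d=2$, it is $00\wa,\ 00\wb,\ 0\wa,\ 0\wb,\ 01\wa,\ 01\wb,\ \wa$. A word $w$ of the schedule consists of bits $w_{d+1},\dots,w_{i+1}$ followed by a letter, and we call $i$ its \emph{level}.

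Define $x(w)\in\mathcal F$ as follows. For an $\wa$-word, set $a_i=1$ and $r_\ell=w_\ell$ for $i<\ell\le d$. For a $\wb$-word, set $b_i=1$ and $s_\ell=w_\ell$ for $i<\ell\le d$. All other coordinates $a,b,r,s$ are zero, and (\ref{face}) gives nonnegative values for the rest. We will show that the solutions of $LP^1,LP^2,\dots$ are the points $x(w)$, in the order of the schedule.

A comparison check \emph{sees} a variable at a point if this is its only nonzero variable there. By (\ref{face}), at $x(w)$ the checks of level $\ell$ see the following, where a dash means that all variables of the check are zero.
\begin{center}
\begin{tabular}{c|cc|cc|c|cc}
 & \multicolumn{2}{c|}{$i<\ell,\ w_\ell=0$} & \multicolumn{2}{c|}{$i=\ell$} & $i<\ell,\ w_\ell=1$ & \multicolumn{2}{c}{$i>\ell$}\\
letter & $\wa$ & $\wb$ & $\wa$ & $\wb$ & either & $\wa$ & $\wb$\\ \hline
$\mathcal A_\ell$ & $p_\ell$ & $q_\ell$ & $p_\ell$ & -- & -- & -- & $b_i$\\
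$\mathcal B_\ell$ & $h_\ell$ & $q_\ell$ & -- & -- & -- & -- & --\\
$\mathcal C_\ell$ & -- & -- & -- & $b_\ell$ & -- & -- & $b_i$
\end{tabular}
\end{center}
By the recursion, the letters alternate along the schedule, and the words of level at most $\ell$ form prefixed copies of $W_\ell$. The schedule starts with one such copy, and consecutive copies are separated by one $\wa$-word and one $\wb$-word of higher level. The schedule therefore sweeps the table from left to right, over and over. In each sweep it alternates between the first two columns before moving on. For $\ell=1$, the columns with $i<\ell$ are skipped. Reading along the rows shows that \emph{no check sees the same variable on two successive occasions}.

\medskip
\emph{Step 3: The inequalities held by the decoder.}
The solution of $LP^0$ is $x=0$. It satisfies the comparison checks and violates the inequality $S\ge1$ of each sum check. Assume that $LP^1,\dots,LP^{k-1}$ have as unique solutions the first $k-1$ points of the schedule. Let $w$ be the $k$th word, and let $i$ be its level.

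The inequalities $S\ge1$ are active on $\mathcal F$, so they are kept, and by Lemma \ref{key} ii) the sum checks supply no others. When a comparison check sees $x_v$, inequality (\ref{compare}) is violated and is added. The inequality that the check held before, if any, is inactive and is deleted by both decoders. When all variables of the check are zero, none of its inequalities is violated, and the one it holds is active and is kept.

Thus $LP^k$ consists of $x\ge0$, the inequalities $S\ge1$, and inequality (\ref{compare}) for the variable last seen by each comparison check. By Step 2, that variable is zero at $x(w)$. Hence $x(w)$ is feasible for $LP^k$.

Call level $\ell$ \emph{locked} if all feasible points in $\mathcal F$ satisfy
\[
p_\ell\le q_\ell+b_{>\ell}\quad\text{and}\quad q_\ell\le h_\ell,
\]
and \emph{closed} if they also satisfy $b_\ell\le b_{>\ell}$. In each sweep of the table, the level is locked after the third column and closed after the fourth, and it stays closed until the last column has been passed. (The check $\mathcal B_1$ never sees a variable, but $q_1=0$ on $\mathcal F$.) Consequently:
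\begin{itemize}
\item every level $\ell>i$ with $w_\ell=1$ is closed;
\item if $w$ is a $\wb$-word, level $i$ is locked;
\item if $w$ is an $\wa$-word, every level $\ell<i$ is closed.
\end{itemize}
At a feasible point of $\mathcal F$ with $b_{>\ell}=0$, a locked level gives $2h_\ell+a_\ell=p_\ell\le q_\ell\le h_\ell$. Hence $h_\ell=q_\ell=0$, and by (\ref{face}),
\begin{equation}\label{lock}
a_\ell=0,\qquad r_\ell+s_\ell=a_{<\ell}+b_{<\ell},\qquad\text{and also } b_\ell=0\text{ if the level is closed}.
\end{equation}

\medskip
\emph{Step 4: The next solution.}
The points of the schedule and the vertices of all possible programs form a finite set that does not depend on $\epsilon$. Fix $\epsilon$ so small that the cost orders this set in the same way as the lexicographic order on $(f_0,f_1,\dots)$. Since $c>0$ and $x\ge0$, the optimal set of $LP^k$ is a nonempty polytope. It therefore suffices to show that every optimal vertex $x$ equals $x(w)$.

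Such an $x$ is lexicographically no larger than $x(w)$. As $x(w)$ attains the least possible value of $f_0$, so does $x$, which means that $x\in\mathcal F$. The other forms are nonnegative. Thus, if the two points agree on the forms before $f_\nu$ and $f_\nu(x(w))=0$, then $f_\nu(x)=0$. We refer to this as \emph{minimality}.

We descend through $\ell=d+1,\dots,i$, assuming that the two points agree on the forms of all levels above $\ell$. In particular, $x$ has $a_{>\ell}=b_{>\ell}=0$ and $a_{\le\ell}+b_{\le\ell}=1$. There are four cases.
\begin{itemize}
\item $\ell>i$ and $w_\ell=0$. The three forms of level $\ell$ vanish at $x(w)$, and so at $x$ by minimality.
\item $\ell>i$ and $w_\ell=1$. The level is closed, so (\ref{lock}) gives $a_\ell=b_\ell=0$ and $r_\ell+s_\ell=1$, as at $x(w)$.
\item $\ell=i$ and $w$ is a $\wb$-word. Minimality gives $r_i+s_i=0$. The level is locked, so (\ref{lock}) gives $a_{\le i}=b_{<i}=0$. Hence $b_i=1$.
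\item $\ell=i$ and $w$ is an $\wa$-word. Minimality gives $r_i+s_i=b_i=0$. Applying (\ref{lock}) to the closed levels $i-1,\dots,1$ in turn gives $a_{<i}=b_{<i}=0$. Hence $a_i=1$.
\end{itemize}
So $x$ and $x(w)$ have the same coordinates $a$ and $b$. By (\ref{face}), $r_\ell\le a_{<\ell}$ and $s_\ell\le b_{<\ell}$. For $\ell\le i$, both $r_\ell$ and $s_\ell$ therefore vanish. For $\ell>i$, the same one of them vanishes at both points, and their sums agree. Thus $x=x(w)$, which completes the induction.

At every word but the last, $\mathcal A_i$ or $\mathcal C_i$ sees a variable, so the decoder continues. At the last word, $a_{d+1}$ and all the $g_\ell$ equal $1$, and every other variable is zero. This point is integral and violates no inequality. Both decoders therefore stop at a codeword, with $K=2^{d+1}-1$. \hfill$\blacksquare$

\end{document}
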